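# A precipitous ideal on the first inaccessible is equiconsistent with a Woodin cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik asked for the consistency strength of a precipitous ideal on the first inaccessible cardinal. We show that it is exactly one Woodin cardinal. The same holds for singularizing the first inaccessible without adding bounded subsets. The main step is a gluing theorem for functions of the core model at singular cardinals.

## 1. Introduction

Ideals on $\kappa$ are assumed to be $\kappa$-complete and to contain all singletons. A precipitous ideal on $\omega_1$, or on the first Mahlo cardinal, needs only a measurable cardinal. Gitik [Gi, Question 4 in the arXiv version] asked:

> How strong is "there is a precipitous ideal over the first inaccessible"?

He noted that a Woodin cardinal suffices, by work of Shelah and Woodin, and that $o(\kappa)=\kappa$ is necessary. In the same paper he made $\mathrm{NS}_\kappa$ precipitous on *some* inaccessible, using only a repeat point in a sequence of measures. To my knowledge the gap between these bounds has remained open. We close it.

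**Theorem A.** Assume there is no inner model with a Woodin cardinal. Let $\kappa$ be weakly inaccessible, and suppose that either

1. $\kappa$ carries a precipitous ideal, or
2. $\kappa$ is a singular cardinal in some set-generic extension.

Then $\kappa$ is weakly Mahlo. In particular, if $\kappa$ is inaccessible, it is Mahlo.

**Theorem B.** The following are equiconsistent over ZFC.

1. There is a Woodin cardinal.
2. The first inaccessible carries a precipitous ideal.
3. The nonstationary ideal on the first inaccessible is precipitous.
4. Some set forcing singularizes the first inaccessible and adds no bounded subset of it.

The same is true for the first weakly inaccessible.

The method also applies to two more recent problems.

**Theorem C.** Each of the following implies that there is an inner model with a Woodin cardinal.

1. (ZFC) $\kappa$ is inaccessible, and the dense open filter of the forcing that shoots a club through the singular cardinals below $\kappa$ extends to a $\kappa$-complete ultrafilter.
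2. (ZF) The first inaccessible, or the first weakly inaccessible, is measurable.

For C(1), Benhamou, Gitik and Hayut [BGH] had shown that either $o^K(\kappa)\ge\kappa^++1$ or some inner model satisfies $\exists\lambda\,(o(\lambda)=\lambda^{++})$. For the first inaccessible in C(2), Gitik, Hayut and Karagila [GHK] had obtained $o(\kappa)\ge\kappa+1$; see also [MRT, §4]. Theorem C gives lower bounds only.

**Method.** In their lower bound for the $\omega$-gluing property, Hayut and Poveda [HP, §7] show that an ordinal closed under the images of all core model functions must be a critical point of the iteration. They then use closure under $\omega$-sequences to pass to a limit of such ordinals.

Our argument, which works with the iteration trees of the covering lemma, has a similar closure-point step. It shows that functions of $K$ which escape a guessing sequence locally can be glued, at a singular cardinal, into one that escapes it globally (Theorem 3.1). Along a club of singular cardinals, Jensen's construction of $\diamondsuit$ then gives a sequence that can be escaped everywhere below $\kappa$ but not at $\kappa$. Both hypotheses of Theorem A rule out such a sequence.

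## 2. Quoted facts

Let (H) be the hypothesis that there is no inner model with a Woodin cardinal. We assume (H) in Sections 2–4.

$K$ is the Jensen–Steel core model [JS], with Mitchell–Steel indexing and canonical wellorder $<_K$. Fine structural notation follows [St2]. In particular, $\nu(E)$ is the natural length of the extender $E$. If a premouse $M$ has no cardinal above $\beta$, then $\beta^{+M}$ denotes its height. Several of our sources are written with an auxiliary measurable cardinal on top. As is standard, and as in the main theorems of [MS, SZ], we use the versions in which it is eliminated by [JS].

**Fact 2.1.**

- (a) Set forcing preserves (H) and does not change $K$ [JS].
- (b) If $\gamma$ is a singular cardinal, then $\gamma^{+K}=\gamma^+$ [MSS, JS].
- (c) Let $P$ be a passive level of $K$ and $\sigma:\bar P\to P$ elementary. If $\operatorname{crit}(\sigma)=\rho_\omega(\bar P)$ is a cardinal of $K$, then $\bar P$ is a level of $K$ [St2, §5].
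- (d) If $j:V\to V'\subseteq V[G]$ is the generic ultrapower by a precipitous ideal on $\kappa$, then $\mathcal P(\kappa)\cap j(K)=\mathcal P(\kappa)\cap K$.

Part (d) comes from the usual analysis of generic embeddings of $K$; see [St1, §7] and [CS]. We recall the argument.

Let $W$ be a soundness witness for $K|\kappa^{++}$. Under (H), branches are chosen by $Q$-structures that are levels of $L[\mathcal M(\mathcal T)]$. So after a collapse, iterability of a level of $j(W)$ is a $\Pi^1_2$ statement, and it passes from $V'$ to $V[G]$. Comparison gives iteration maps $i:W\to Q$ and $k:j(W)\to Q$. The common fixed points of $i,j,k$ form a thick class, so $i$ and $k\circ j$ agree on $K|\kappa^{++}$.

If $i$ or $k$ moved an ordinal below $\kappa$, the two maps would have the same critical point and would agree on its subsets. The first extenders on the two branches would then be compatible, which cannot happen in a comparison. Hence $W$, $Q$ and $j(W)$ have the same subsets of $\kappa$.

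The next two facts are from Mitchell and Schimmerling's analysis of covering at limit cardinals [MS], which builds on [MSS]. We follow the corrected account in [SZ, Chapter 2].

**Fact 2.2** ([MS, Theorems 2–4 and Lemmas 3.3–3.6]; [SZ, §2.1 and Lemma 2.10]). Let $\gamma$ be an uncountable cardinal of cofinality $\omega$ that is regular in $K$, and let $z\subseteq K|\gamma$. There are a large $\Theta$ and an elementary $\pi:H\to H_\Theta$, with $H$ transitive, such that:

- $|H|<\gamma$ and $\gamma,z,K|\gamma^+\in\operatorname{ran}\pi$;
- $\operatorname{ran}\pi$ is the union of an $\in$-increasing elementary chain of cofinality $\omega_1$;
- if $\gamma$ is a strong limit, then ${}^\omega H\subseteq H$.

Put $\bar\gamma=\pi^{-1}(\gamma)$, $\tau=\pi^{-1}(\gamma^+)$ and $\bar K=\pi^{-1}(K|\gamma^+)$. There is also a normal iteration tree $\mathcal T$ on a weasel $W$ that agrees with $K$ past $\gamma^{++}$. Its last model is $M=M_\eta$, where $\eta$ is a limit ordinal, and:

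- (a) Every extender used in $\mathcal T$ has length below $\bar\gamma$, and $M$ agrees with $\bar K$ below $\tau$.
- (b) For cofinally many $\alpha<_T\eta$, there is no drop of any kind in $(\alpha,\eta]_T$, and $i_{\alpha,\eta}$ sends its critical point to $\bar\gamma$.

Here $\mathcal T$ is the $W$-side of the comparison of $W$ with its collapse, stopped when agreement below $\bar\gamma$ is first reached. The collapsed side does not move at these heights. So no extender used on the $W$-side has length in $[\bar\gamma,\tau)$, which gives the agreement in (a).

The last fact is needed only when $\gamma$ is not a strong limit. The answer to Gitik's question does not depend on it.

**Fact 2.3** ([MS, Lemmas 2.2–2.4]; [SZ, §2.1 and Lemmas 2.4–2.6]). In Fact 2.2 there are also a premouse $Q\supseteq\mathcal P(\bar\gamma)\cap M$ and a fine ultrapower map $\Pi:Q\to S$. The map $\Pi$ agrees with $\pi$ on $\bar K|\bar\gamma$, and $\mathcal P(\gamma)\cap S\subseteq K$. One of the following holds.

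- (i) $[0,\eta]_T$ drops and has final degree $n$. Here $Q=M$, $\Pi$ is an $n$-embedding, and $S$ is a level of $K$.
- (ii) $[0,\eta]_T$ does not drop. Here $Q=M$, and $j=\Pi\circ i_{0,\eta}$ is the ultrapower map of $W$ by an extender in $W$. Its critical point $\sigma$ satisfies $\sigma<\gamma<j(\sigma)$.
- (iii) $[0,\eta]_T$ drops and has final degree $0$. Here $M$ is active of type II, and $\pi$ is discontinuous at $\lambda=\operatorname{crit}(\dot F^M)^{+M}<\bar\gamma$.

## 3. Gluing at a singular cardinal

A *guessing sequence* is a sequence $\vec N=\langle N_\beta:\beta\in c\rangle$, where $c$ is a set of uncountable $K$-cardinals and each $N_\beta$ is a level of $K$ that satisfies $\mathrm{ZFC}^-$ and has height strictly between $\beta$ and $\beta^{+K}$. Neither $c$ nor $\vec N$ need belong to $K$.

A function $G:\gamma\to\gamma$ is *guessed at* $\beta\le\gamma$ if
$$\beta\in c,\qquad G[\beta]\subseteq\beta,\qquad G{\restriction}\beta\in N_\beta .$$
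We say that $\vec N$ is *evaded at* $\gamma$ if some $G\in{}^\gamma\gamma\cap K$ is guessed at no $\beta<\gamma$.

Let $\langle\xi,x\rangle$ be Gödel's pairing function, and let $\ulcorner a\urcorner$ be the associated code of a finite set $a$ of ordinals. Infinite cardinals are closed under both operations. If $\gamma$ is an infinite $K$-cardinal and $G:\gamma\to\gamma$, the *sections* of $G$ are the functions
$$G_\xi(x)=G(\langle\xi,x\rangle)\qquad(\xi<\gamma).$$
In $K$, any $\gamma$ many functions from $\gamma$ to $\gamma$ are the sections of a single function. Since $N_\beta\models\mathrm{ZFC}^-$, we have:

> **(S)** If $G$ is guessed at $\beta$ and $\xi<\beta$, then $G_\xi$ is guessed at $\beta$.

**Theorem 3.1.** Let $\gamma$ be a singular cardinal. If a guessing sequence is evaded at every $\beta<\gamma$, then it is evaded at $\gamma$.

The proof occupies the rest of this section.

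### 3.1. Setup

We may assume $c\subseteq\gamma$. If $\gamma$ is singular in $K$, take a cofinal $e:\delta\to\gamma$ in $K$ with $\delta<\gamma$. Put $G(0)=\delta$ and $G(1+x)=e(x)$ for $x<\delta$, and let $G$ be zero elsewhere. No nonzero $\beta<\gamma$ is closed under $G$, so we are done.

So assume $\gamma$ is regular in $K$. By Fact 2.1(a), forcing with $\operatorname{Col}(\omega,\operatorname{cf}\gamma)$ changes neither the hypothesis nor the conclusion. We may therefore assume $\operatorname{cf}\gamma=\omega$.

Apply Fact 2.2 with $z=\vec N$. Note that $\pi[\bar\gamma]$ is cofinal in $\gamma$. For functions in $M$ or $\bar K$, "guessed" refers to $\pi^{-1}(\vec N)$.

Fix $\alpha_0$ as in Fact 2.2(b), and let $b=[\alpha_0,\eta)_T$. For $\alpha\in b$ put
$$i_\alpha=i_{\alpha,\eta},\qquad \mu_\alpha=\operatorname{crit}(i_\alpha),\qquad \mu=\mu_{\alpha_0},\qquad \gamma_\alpha=i_{\alpha_0,\alpha}(\mu).$$
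Let $\nu_\alpha$ be the supremum of $\nu(E)$ over the extenders $E$ used on the branch from $\alpha_0$ to $\alpha$. Generators are not moved along a branch, and $i_\alpha(\gamma_\alpha)=\bar\gamma>\mu_\alpha$. Hence
$$\nu_\alpha\le\mu_\alpha\le\gamma_\alpha .$$
By Fact 2.2(b) the $\mu_\alpha$ are cofinal in $\bar\gamma$. So $\langle\nu_\alpha:\alpha\in b\rangle$ is increasing, continuous and cofinal in $\bar\gamma$. Set $\nu_\eta=\gamma_\eta=\bar\gamma$ and $i_\eta=\mathrm{id}$.

Let
$$\mathcal F={}^\mu\mu\cap M_{\alpha_0},\qquad F^*=i_{\alpha_0}(F):\bar\gamma\to\bar\gamma\quad(F\in\mathcal F).$$
As $\bar\gamma$ is inaccessible in $M$, we have $F^*{\restriction}\beta\in\bar K|\bar\gamma$ for all $\beta<\bar\gamma$. So we can define
$$\widehat F=\bigcup_{\beta<\bar\gamma}\pi(F^*{\restriction}\beta):\gamma\to\gamma .$$

**Lemma 3.2.** Let $\alpha\in b\cup\{\eta\}$, and let $g:\gamma_\alpha\to\gamma_\alpha$ belong to $M_\alpha$. Then $i_\alpha(g)=(F^*)_{\ulcorner a\urcorner}$ for some $F\in\mathcal F$ and some finite $a\subseteq\nu_\alpha$.

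*Proof.* Let $n$ be the degree along $b$. Write $g=i_{\alpha_0,\alpha}(f)(a)$, where $a\subseteq\nu_\alpha$ is finite and $f$ either belongs to $M_{\alpha_0}$ or is given over it by an $r\Sigma_n$ term with parameters. Since $a\subseteq\gamma_\alpha$, only the restriction of $f$ to $[\mu]^{|a|}$ matters. The set
$$\{(u,x,y): u\in[\mu]^{|a|},\ f(u)\in{}^\mu\mu,\ f(u)(x)=y\}$$
belongs to $M_{\alpha_0}$, because $\mu<\rho_n(M_{\alpha_0})$. Put $F(\langle\ulcorner u\urcorner,x\rangle)=y$ for these triples, and let $F$ be zero elsewhere. Then $g=(i_{\alpha_0,\alpha}(F))_{\ulcorner a\urcorner}$. Now apply $i_\alpha$, which fixes $a$. ∎

### 3.2. Bounded intervals

One step in the next lemma resembles the closure-point argument of [HP].

**Lemma 3.3.** For every $\beta<\bar\gamma$ there is $F\in\mathcal F$ such that $F^*$ is guessed nowhere in $(\mu,\beta]$.

*Proof.* Let $B(F)$ be the set of points in $(\mu,\bar\gamma)$ at which $F^*$ is guessed. Any two $F,F'\in\mathcal F$ are the first two sections of some $F''\in\mathcal F$. By (S), $B(F'')\subseteq B(F)\cap B(F')$.

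Suppose $\beta$ is the least counterexample. For each $\xi<\beta$, some $B(F')$ is disjoint from $\xi+1$. Combining $F'$ with an arbitrary $F$ gives
$$B(F)\cap(\xi,\beta]\neq\emptyset\quad\text{for all }F\in\mathcal F\text{ and }\xi<\beta. \tag{1}$$
So $\beta>\mu$, and $\beta$ is a member or a limit point of $\pi^{-1}(c)$. In particular $\beta$ is a cardinal of $\bar K$. Every point of $B(F)$ is closed under $F^*$, so (1) also gives
$$F^*[\beta]\subseteq\beta\quad\text{for all }F\in\mathcal F. \tag{2}$$

Let $\alpha\in b$ be largest with $\nu_\alpha\le\beta$. Let $\zeta+1$ be the successor of $\alpha$ in $b$, and let $E=E_\zeta$. Then $\operatorname{crit}(E)=\mu_\alpha$ and $\beta<\nu(E)$.

*Claim.* $\beta\le\mu_\alpha$.

Suppose that $\mu_\alpha<\beta$, and let $k=i_{\alpha,\zeta+1}$. Take any $g:\mu_\alpha\to\mu_\alpha$ in $M_\alpha$, and extend it by zeros to $\gamma_\alpha$. By Lemma 3.2, the image of this extension under $i_\alpha$ is $(F^*)_\xi$ for some $F\in\mathcal F$ and $\xi<\beta$. So (2) gives $i_\alpha(g)[\beta]\subseteq\beta$. Since $\operatorname{crit}(i_{\zeta+1})\ge\nu(E)>\beta$, we get $k(g)[\beta]\subseteq\beta$.

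This holds for every $g$, so the ultrapower by $E{\restriction}\beta$ sends $\mu_\alpha$ to $\beta$. That ultrapower agrees below $\beta$ with $M_{\zeta+1}$, and hence with $\bar K$. As $\beta<\nu(E)$, the initial segment condition gives $E{\restriction}\beta\in M_\zeta|\operatorname{lh}(E)$, and therefore $E{\restriction}\beta\in\bar K$. This extender witnesses that $\mu_\alpha$ is superstrong in $\bar K$. Then $K$ has Woodin cardinals, contrary to (H). The claim is proved.

By the hypothesis of the theorem and the elementarity of $\pi$, some function in ${}^\beta\beta\cap\bar K$ is guessed nowhere below $\beta$. Some function in ${}^\beta\beta\cap\bar K$ is not guessed at $\beta$, because the guess at $\beta$, if there is one, has height below $\beta^{+\bar K}$. Let $g\in{}^\beta\beta\cap\bar K$ have these as its first two sections. By (S), $g$ is guessed at no point $\le\beta$.

The models $M_\alpha$ and $M$ have the same subsets of $\mu_\alpha$, so $g\in M_\alpha$ by the claim. Extend $g$ by zeros to $g':\gamma_\alpha\to\gamma_\alpha$. Since $\operatorname{crit}(i_\alpha)\ge\beta$, we have $i_\alpha(g'){\restriction}\beta=g$. As $\nu_\alpha\le\beta$, Lemma 3.2 gives $F\in\mathcal F$ and $\xi<\beta$ with
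$$(F^*)_\xi{\restriction}\beta=g .$$
By (1) and (S), $g$ is guessed at some point of $(\xi,\beta]$. This is a contradiction. ∎

### 3.3. Passing to the limit

**Lemma 3.4.** If $\operatorname{cf}(\bar\gamma^{+M})>\omega$, then any countably many members of $\mathcal F$ are sections of a single member of $\mathcal F$.

*Proof.* Let $\tau_0=\mu^{+M_{\alpha_0}}$. By acceptability, $\mathcal F$ is the increasing union of the sets $\mathcal F\cap M_{\alpha_0}|\xi$ for $\xi<\tau_0$. Each of these consists of sections of a single member of $\mathcal F$. So it suffices to show that $\operatorname{cf}\tau_0>\omega$.

Otherwise there is a countable $\mathcal F_0\subseteq\mathcal F$ such that every member of $\mathcal F$ is a section of a member of $\mathcal F_0$. By Lemma 3.2 with $\alpha=\eta$, every function in ${}^{\bar\gamma}\bar\gamma\cap M$ is then a section of a section of $F^*$ for some $F\in\mathcal F_0$. These countably many $F^*$ are therefore constructed cofinally in $\bar\gamma^{+M}$, a contradiction. ∎

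**Lemma 3.5.** For every countable $\mathcal F_0\subseteq\mathcal F$ there is $\mathcal G\in K$ such that
$$\{\widehat F:F\in\mathcal F_0\}\subseteq\mathcal G\subseteq{}^\gamma\gamma\quad\text{and}\quad|\mathcal G|^K<\gamma .$$

*Proof.* First suppose that
$$\operatorname{cf}(\bar\gamma^{+M})>\omega\quad\text{and}\quad\widehat F\in K\text{ for all }F\in\mathcal F. \tag{3}$$
By Lemma 3.4, all members of $\mathcal F_0$ are sections of one $F\in\mathcal F$. For $\xi<\mu$ we have $\widehat{F_\xi}=(\widehat F)_{\pi(\xi)}$. So $\mathcal G=\{(\widehat F)_\xi:\xi<\pi(\mu)\}$ works.

*The case where $\gamma$ is a strong limit.* Every $A\in\mathcal P(\bar\gamma)\cap M$ is the union of countably many of its proper initial segments, and these lie in $\bar K\subseteq H$. Since ${}^\omega H\subseteq H$, we get $A\in H$. Thus $\bar\gamma^{+M}\le\bar\gamma^{+H}=\tau$.

By Facts 2.1(b) and 2.2(a), it follows that $\bar\gamma^{+M}=\tau$ and $\mathcal P(\bar\gamma)\cap M\subseteq\bar K$. Hence $\widehat F=\pi(F^*)\in K$. Also $\operatorname{cf}\tau>\omega$, because $\tau$ is regular in the countably closed model $H$. So (3) holds.

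*The general case.* Apply Fact 2.3. It gives $\widehat F=\Pi(F^*){\restriction}\gamma\in K$ for all $F\in\mathcal F$. We treat its three alternatives in turn.

(i) Here $M_{\alpha_0}=\operatorname{Hull}_{n+1}^{M_{\alpha_0}}(\mu\cup\{p\})$ for a parameter $p$. So every $\Pi(F^*)$ lies in
$$\operatorname{Hull}^S_{n+1}\bigl(\pi(\mu)\cup\{\Pi(i_{\alpha_0}(p))\}\bigr).$$
This hull belongs to $K$ and has size less than $\gamma$ there. Let $\mathcal G$ consist of the restrictions of its members that are functions from $\gamma$ to $\gamma$.

(ii) Since $j(\sigma)>\gamma$, we have $i_{0,\eta}(\sigma)\ge\bar\gamma$, and so $i_{0,\alpha_0}(\sigma)\ge\mu$. Each $F\in\mathcal F$ therefore has the form $i_{0,\alpha_0}(f)(a)$, with $f\in W|\sigma^{+W}$ and $a\in[\mu]^{<\omega}$. Thus every $\Pi(F^*)$ lies in
$$\{j(f)(a): f\in W|\sigma^{+W},\ a\in[\pi(\mu)]^{<\omega}\}.$$
This set belongs to $W$ and has size less than $\gamma$ there. Take restrictions as in (i). The resulting $\mathcal G$ is in $K$, because $W$ and $K$ agree past $\gamma^{++}$.

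(iii) We verify (3). The range of $\pi$ is the union of an $\in$-chain of cofinality $\omega_1$, and its intersection with $\pi(\lambda)$ is bounded in $\pi(\lambda)$. So $\operatorname{cf}\lambda=\omega_1$. The fragments of $\dot F^M$ that measure $M|\xi$, for $\xi<\lambda$, appear cofinally in $M$. Hence the height of $M$ has cofinality $\omega_1$.

Now $M=\operatorname{Hull}_1^M(\bar\gamma\cup\{p\})$ for some $p$. For $\xi\in\mathrm{Ord}\cap M$, let $Y_\xi$ be the part of this hull whose $\Sigma_1$ witnesses occur below level $\xi$. By amenability, $Y_\xi\in M$ and $|Y_\xi|^M\le\bar\gamma$. So the ordinals $\sup(Y_\xi\cap\bar\gamma^{+M})$ are below $\bar\gamma^{+M}$, nondecreasing, and cofinal in it. Therefore $\operatorname{cf}(\bar\gamma^{+M})=\omega_1$. ∎

*Proof of Theorem 3.1.* Let $\langle\beta_n:n<\omega\rangle$ be cofinal in $\bar\gamma$. By Lemma 3.3, choose $F^n\in\mathcal F$ such that $(F^n)^*$ is guessed nowhere in $(\mu,\beta_n]$. This is a statement in $H$ about $(F^n)^*{\restriction}\beta_n$. By elementarity, $\widehat{F^n}$ is guessed by $\vec N$ nowhere in $(\pi(\mu),\pi(\beta_n)]$.

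Apply Lemma 3.5 to $\{F^n:n<\omega\}$ to get $\mathcal G$. Choose $\theta<\gamma$ above both $\pi(\mu)$ and $|\mathcal G|^K$. In $K$, choose $G:\gamma\to\gamma$ such that $G_0$ is constantly $\theta$ and every member of $\mathcal G$ is $G_\xi$ for some $\xi<\theta$.

Suppose $G$ is guessed at $\beta<\gamma$. Applying (S) to $G_0$ gives $\beta>\theta$. By (S) again, every $\widehat{F^n}$ is guessed at $\beta$. This is impossible once $\pi(\beta_n)\ge\beta$. So $G$ witnesses that $\vec N$ is evaded at $\gamma$. ∎

## 4. Proof of Theorem A

The next lemma is Jensen's least-counterexample construction of $\diamondsuit$, run along a club that need not belong to $K$.

**Lemma 4.1.** Let $\kappa$ be weakly inaccessible and let $c\subseteq\kappa$ be a club of uncountable cardinals. Some guessing sequence on $c$ is not evaded at $\kappa$.

*Proof.* Define $N_\beta$ by recursion on $\beta\in c$. Let $d_\beta$ be the $<_K$-least function in ${}^\beta\beta\cap K$ that is guessed nowhere below $\beta$. If there is none, let $d_\beta$ be the zero function on $\beta$. Let $N_\beta$ be the least $\mathrm{ZFC}^-$ level of $K$ containing $d_\beta$.

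Suppose the sequence is evaded at $\kappa$, and let $G$ be the $<_K$-least witness. For each $G'<_KG$ in ${}^\kappa\kappa\cap K$, let $s(G')<\kappa$ be a point at which $G'$ is guessed.

Take a passive level $P$ of $K$ with $G\in P$ and $\rho_\omega(P)=\kappa$. Since $\kappa$ is regular, there is $Y\prec(P,s)$ with $G\in Y$ and $\beta=Y\cap\kappa\in c$. Let $\sigma:\bar P\to P$ invert the transitive collapse of $Y$. Then $\operatorname{crit}(\sigma)=\beta=\rho_\omega(\bar P)$, so $\bar P$ is a level of $K$ by Fact 2.1(c).

The function $G{\restriction}\beta=\sigma^{-1}(G)$ maps $\beta$ into $\beta$ and is guessed nowhere below $\beta$. Let $g<_KG{\restriction}\beta$ be in ${}^\beta\beta\cap K$. Then $g\in\bar P$, $\sigma(g)<_KG$ and $\sigma(g){\restriction}\beta=g$. So $g$ is guessed at $s(\sigma(g))$, which lies in $Y\cap\kappa=\beta$.

It follows that $d_\beta=G{\restriction}\beta$. So $G$ is guessed at $\beta$, a contradiction. ∎

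*Proof of Theorem A.* Suppose $\kappa$ is not weakly Mahlo. Let $c\subseteq\kappa$ be a club of singular cardinals, taken to be strong limits if $\kappa$ is inaccessible. Let $\vec N$ be given by Lemma 4.1, so $\vec N$ is not evaded at $\kappa$.

By induction, $\vec N$ is evaded at every $\gamma<\kappa$. If $\gamma\in c$, this is Theorem 3.1. If $0<\gamma\notin c$, then $\sup(c\cap\gamma)<\gamma$, and the constant function with that value is a witness.

Suppose $\kappa$ carries a precipitous ideal, and let $j:V\to V'$ be a generic ultrapower. As $j$ fixes every element of $K|\kappa$, we have $j(\vec N){\restriction}\kappa=\vec N$. By elementarity, $V'$ satisfies that $j(\vec N)$ is evaded at every ordinal below $j(\kappa)$, and in particular at $\kappa$. A witness $G:\kappa\to\kappa$ lies in $j(K)$, hence in $K$ by Fact 2.1(d). So $\vec N$ is evaded at $\kappa$, a contradiction.

Suppose instead that $\kappa$ is a singular cardinal in a set-generic extension. By Fact 2.1(a), Theorem 3.1 applies there with the same $K$. It shows that $\vec N$ is evaded at $\kappa$, again a contradiction. ∎

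**Remark.** "Mahlo" cannot be improved to "limit of Mahlo cardinals" in A(1). Let $\kappa$ be measurable. Force with the Easton product, over Mahlo $\alpha<\kappa$, of the posets shooting a club through the non-inaccessibles below $\alpha$. For each $\beta$, the part above $\beta$ has a dense subset closed under $\beta$-sequences, so all inaccessibles survive. The product is $\kappa$-c.c., so $\kappa$ becomes the first Mahlo cardinal. By Kakuda's theorem [Ka], the dual of the measure generates a precipitous ideal.

## 5. Proofs of Theorems B and C

*Proof of Theorem B.* The first inaccessible and the first weakly inaccessible are not weakly Mahlo. By Theorem A, each of (2)–(4) yields an inner model with a Woodin cardinal.

The upper bounds are known. Let $\delta$ be Woodin. Passing to an inner model, we may assume GCH, so the first inaccessible $\kappa<\delta$ is also the first weakly inaccessible.

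The collapse $\operatorname{Col}(\kappa,{<}\delta)$ preserves both of these properties of $\kappa$ and makes $\mathrm{NS}_\kappa$ precipitous [Go]. This gives (3), and hence (2).

For (4), force with the stationary tower $\mathbb P_{<\delta}$ below $\{\alpha<\kappa:\operatorname{cf}\alpha=\omega\}$; see [La]. The generic embedding $j:V\to V'$ has critical point $\kappa$, and $\kappa$ has cofinality $\omega$ in $V'$. The model $V'$ is closed under sequences of length less than $\delta$ in $V[G]$. Hence $V_\kappa^{V[G]}=V_\kappa^{V'}=V_\kappa$. ∎

*Proof of Theorem C(1).* Let $\mathbb Q$ consist of the closed bounded sets of singular cardinals below $\kappa$, ordered by end-extension. It has size $\kappa$. It adds no sequences of length $\beta<\kappa$, because the conditions with maximum above $\beta$ form a dense set closed under $\beta$-sequences.

Let $U$ be a $\kappa$-complete ultrafilter containing every dense open subset of $\mathbb Q$. For nonempty $p\in\mathbb Q$, define
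$$h_p(q)=p\cup\bigl(q\setminus(\max p+1)\bigr).$$
This map preserves the order, and its values extend $p$. If $r$ extends $h_p(q)$, then $q\cup(r\setminus h_p(q))$ extends $q$ and is mapped to $r$. So preimages of dense open sets are dense open. The image of $U$ under $h_p$ is therefore a $\kappa$-complete ultrafilter that contains every dense open set and concentrates on extensions of $p$.

By [BGH, §3], the existence of such an ultrafilter for every $p$ implies that some tree Prikry forcing on $\kappa$ adds a $\mathbb Q$-generic club $c$. In $V[c]$, the cardinal $\kappa$ is inaccessible and not Mahlo. The tree Prikry extension is a set-generic extension of $V[c]$ in which $\kappa$ is a singular cardinal. By Theorem A, (H) fails in $V[c]$, and hence in $V$. ∎

*Proof of Theorem C(2).* As in [GHK], $\kappa$ is inaccessible in ZF if no $x\in V_\kappa$ maps cofinally into $\kappa$. For such $\kappa$, there are club many cardinals $\gamma<\kappa$ onto which no member of $V_\gamma$ can be mapped, and any regular such $\gamma$ is inaccessible. So under either hypothesis we have a $\kappa$-complete nonprincipal ultrafilter $U$ on $\kappa$ and a club $c\subseteq\kappa$ of singular cardinals.

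Assume no inner model of ZFC has a Woodin cardinal. Let $R$ be the class of sets hereditarily ordinal definable from the parameters $c$ and $U$. Then $R\models\mathrm{ZFC}+(\mathrm H)$, $c\in R$, and $\kappa$ is measurable in $R$. Put $K=K^R$, and apply Lemma 4.1 in $R$ to get a guessing sequence $\vec N$ on $c$ that is not evaded at $\kappa$.

We show by induction that $\vec N$ is evaded at every $\gamma<\kappa$. As before, only $\gamma\in c$ needs an argument. Take a cofinal $e\subseteq\gamma$ of order type less than $\gamma$. By Vopěnka's theorem, which holds in ZF, $e$ belongs to a set-generic extension $R'\subseteq V$ of $R$. Then $\gamma$ is a singular cardinal in $R'$ and $K^{R'}=K$. Theorem 3.1 in $R'$ shows that $\vec N$ is evaded at $\gamma$. The witness lies in $K$, so this holds in $R$ as well.

Finally, apply Theorem 3.1 at $\kappa$ in a Prikry extension of $R$. It shows that $\vec N$ is evaded at $\kappa$, a contradiction. ∎
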